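\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Cent}
\DeclareMathOperator{\GL}{GL}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\et}{\text{\it \'et}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}

\begin{document}

\title{On a theorem of Panin and Stavrova}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A theorem of G. Harder from 1967 says that $H^1_{Zar}(A,G)=1$ when $A$ is a Dedekind domain and
$G$ is a simply connected semisimple $A$-group with quasi-split generic fibre~\cite[Satz 3.3]{Har}.
In 2025 I. Panin and A. Stavrova extended it to isotropic groups. This note gives an elementary
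proof of their theorem.

A parabolic subgroup of a semisimple group over a field is {\it strictly proper} if, over an
algebraic closure, it contains no almost simple factor of the group. A group that has such a
subgroup is {\it strictly isotropic}.

\begin{thm}\cite[Theorem 1.2]{PS}\label{th:main}
Suppose that $G$ is a simply connected semisimple group scheme over a Dedekind domain $A$ with
fraction field $L$, and that $G_L$ is strictly isotropic. Then every $G$-torsor $E$ over $A$ that
has an $L$-point has an $A$-point. That is, $H^1_{\et}(A,G)\to H^1_{\et}(L,G)$ has trivial kernel.
\end{thm}

The proof in~\cite{PS} quotes two theorems about a complete discrete valuation ring $O$ with
fraction field $K$. The first is the Serre--Grothendieck conjecture for $O$, proved by Nisnevich and
Guo by means of Bruhat--Tits theory~\cite{Ni,Guo}; the simplified treatment by Zidani~\cite{Zid} also
uses that theory. The second is Gille's decomposition $G(K)=G(O)G(K)^+$~\cite[Lemme 4.5]{Gil}. They
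are combined with formal patching of torsors, an embedding of $G$ into $\GL_n$ over $A$, and a
factorization lemma for elementary subgroups.

We need none of these results. The idea is to decompose the points of the torsor itself, without
trivializing it first. If $\pi$ is a uniformizer of $O$, a short Galois descent from the split case
shows that every $x\in E(K)$ has the form
$$
x=y\,\lambda(\pi)\,u,
$$
where $y\in E(O)$, $\lambda$ is a cocharacter of $G$, and $u$ lies in the unipotent radical of a
parabolic subgroup (Lemma~\ref{lem:local}). This one formula replaces both quoted theorems. In
particular, it proves the Serre--Grothendieck conjecture for $O$ without buildings. The Chinese
remainder theorem then lets us remove the poles of a rational point of $E$, so nothing has to be
patched.

Section~\ref{sec:proof} contains this argument. Apart from the basic structure theory of reductive
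groups, it uses two classical facts: the theorem on elementary divisors for split groups, and a lemma
of Borel and Tits about groups over a field. Their short proofs are included in
Section~\ref{sec:classical}.

Several ingredients have precedents. Approximation at finitely many primes is Harder's
method~\cite{Har}, and its restriction to elementary subgroups is taken from~\cite{PS}. The passage
to a Levi subgroup of a minimal parabolic subgroup is as in~\cite{Guo}. For the trivial torsor,
Lemma~\ref{lem:anis} amounts to the equality $M(K)=M(O)$ for anisotropic reductive
$M$~\cite[Proposition 3.5]{Guo}. This refines the Bruhat--Tits--Rousseau boundedness theorem, of which
Prasad gave an elementary proof~\cite{Pra}. The parabolic subgroup in our proof of that lemma is the
one usually attached to a point of the affine Grassmannian; Fedorov~\cite[\S 6]{Fed} used it in the
same way to rule out nontrivial points for anisotropic groups. Finally, Alper, Halpern-Leistner and
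Heinloth~\cite{AHH} obtained the Cartan decomposition of non-split reductive $O$-groups without
buildings, by extending and deforming torsors on a quotient stack of a regular surface.

\section{Proof of the main theorem}\label{sec:proof}

Torsors are right torsors. We use the following facts from~\cite[Exp. XXVI]{SGA3} about a reductive
group over an affine base. Its scheme of parabolic subgroups is smooth and projective (Cor.~3.5).
A parabolic subgroup $P$ has a Levi subgroup (Cor.~2.3). Its unipotent radical $U_P$ has only trivial
torsors (Cor.~2.2) and is isomorphic, as a scheme, to a vector bundle (Cor.~2.5). A cocharacter
$\lambda$ defines a parabolic subgroup $P(\lambda)$, whose Lie algebra is the sum of the weight spaces
of $\lambda$ of weight $\ge 0$ (Prop.~6.1).

Here are the two classical facts, to be proved in Section~\ref{sec:classical}.

\begin{lem}[Elementary divisors]\label{lem:cartan}
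Let $O$ be a discrete valuation ring with fraction field $K$ and uniformizer $\pi$, and let $M$ be a
split reductive $O$-group. Every element of $M(K)$ has the form $h\lambda(\pi)$, where $h\in M(O)$ and
$\lambda$ is a cocharacter of some split maximal $O$-torus of $M$.
\end{lem}

\begin{lem}[Borel--Tits]\label{lem:BT}
Let $G$ be a simply connected semisimple group over a field $K$, with opposite strictly proper
parabolic subgroups $P^+$ and $P^-$. Let $G(K)^+$ be the subgroup generated by $U_{P^+}(K)$ and
$U_{P^-}(K)$. Then $G(K)^+$ contains $U_Q(K)$ for every parabolic subgroup $Q$ of $G$, and
$\lambda(K^\times)$ for every cocharacter $\lambda$ of $G$.
\end{lem}

In the next two lemmas $O$ is a complete discrete valuation ring with fraction field $K$,
uniformizer $\pi$ and arbitrary residue field $k$.

\begin{lem}\label{lem:anis}
Let $M$ be a reductive $O$-group with no parabolic subgroup other than $M$, and let $F$ be an
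$M$-torsor over $O$. Every $x\in F(K)$ has the form $y\lambda(\pi)$, where $y\in F(O)$ and $\lambda$ is
a central cocharacter of $M$.
\end{lem}

\begin{proof}
Choose a finite unramified Galois extension $O'/O$ over which $M$ splits and $F$ has a point. Let
$\Gamma$ be its Galois group, $K'$ its fraction field and $k'$ its residue field. By
Lemma~\ref{lem:cartan} we have $x=y\lambda(\pi)$, where $y\in F(O')$ and $\lambda$ is a cocharacter of
a split maximal torus $T$ of $M_{O'}$. Since $\Gamma$ fixes $x$ and $\pi$ and preserves
$F(O')=yM(O')$, we have
\begin{equation}\label{eq:coset}
{}^\sigma\!\lambda(\pi)\in M(O')\,\lambda(\pi)\qquad\text{for all }\sigma\in\Gamma.
\end{equation}

Let $\mm=\bigoplus_i\mm_i$ be the weight decomposition of $\mm=\Lie(M_{O'})$ under $\lambda$.
By~\eqref{eq:coset} the lattice
$$
\mm\cap\Ad(\lambda(\pi))^{-1}\mm\;=\;\bigoplus_{i\ge 0}\mm_i\;\oplus\;\bigoplus_{i<0}\pi^{-i}\mm_i
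$$
is $\Gamma$-stable. So is its image in $\mm/\pi\mm$, which is the Lie algebra of $P(\lambda)_{k'}$.
Over a field a parabolic subgroup is determined by its Lie algebra: over the algebraic closure any two
of them share a maximal torus, and each is determined by its roots. Hence $P(\lambda)_{k'}$ descends
to a parabolic subgroup of $M_k$, and this lifts to a parabolic subgroup of $M$ by Hensel's lemma.
By assumption the lift is $M$. Thus $\mm_i=0$ for $i<0$, so all roots vanish on $\lambda$, and
$\lambda$ is central.

Each ${}^\sigma\!\lambda$ is then central too, hence is a cocharacter of $T$. Now~\eqref{eq:coset}
gives $({}^\sigma\!\lambda-\lambda)(\pi)\in T(K')\cap M(O')=T(O')$, which forces
${}^\sigma\!\lambda=\lambda$. Therefore $\lambda$ and $y=x\lambda(\pi)^{-1}$ are defined over $O$.
\end{proof}

\begin{lem}\label{lem:local}
Let $G$ be a reductive $O$-group, $Q$ a minimal parabolic subgroup of $G$, and $E$ a $G$-torsor over
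$O$. Every $x\in E(K)$ has the form $y\lambda(\pi)u$, where $y\in E(O)$, $\lambda$ is a cocharacter of
$G$, and $u\in U_Q(K)$.
\end{lem}

\begin{proof}
Let $M\cong Q/U_Q$ be a Levi subgroup of $Q$. The preimage in $Q$ of a parabolic subgroup of $M$ is
parabolic in $G$, so $M$ satisfies the hypothesis of Lemma~\ref{lem:anis}.

The quotient $E/Q$ is projective over $O$, being the scheme of parabolic subgroups of a fixed type in
$\Aut_G(E)$. So the image of $x$ in $E/Q$ extends to an $O$-point. The preimage of this point is a
$Q$-torsor $E'\subseteq E$ with $x\in E'(K)$. By Lemma~\ref{lem:anis}, the image of $x$ in the
$M$-torsor $F=E'/U_Q$ equals $\bar y\lambda(\pi)$ with $\bar y\in F(O)$. The fibre of $E'\to F$ over
$\bar y$ is a $U_Q$-torsor, so it has an $O$-point $y$. Then $x$ and $y\lambda(\pi)$ have the same
image in $F$, and hence differ by an element of $U_Q(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
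Let $x\in E(L)$. Choose opposite strictly proper parabolic subgroups $P^\pm$ of $G_L$ and
isomorphisms of $L$-schemes $\varphi^\pm\colon\Aff^n_L\to U_{P^\pm}$. Clearing denominators, we find
a non-zero $f\in A$ such that $x\in E(A_f)$ and both $\varphi^\pm$ extend to morphisms
$\Aff^n_{A_f}\to G_{A_f}$. If $f$ is a unit, we are done. Otherwise let $O_1,\dots,O_r$ be the
completions of $A$ at the maximal ideals containing $f$, and let $K_1,\dots,K_r$ be their fraction
fields.

Let $C$ be the closure of $G(A_f)$ in the topological group $\prod_i G(K_i)$. By the Chinese
remainder theorem $A$ is dense in $\prod_i O_i$, so $A_f$ is dense in $\prod_i K_i$. Applying
$\varphi^\pm$, we see that $C$ contains $\prod_i U_{P^\pm}(K_i)$. Since $C$ is a subgroup, it contains
$\prod_i G(K_i)^+$.

The scheme $E$ is affine of finite type over $A$, so the set
$$
\Bigl\{(g_i)\in\prod\nolimits_i G(K_i)\ :\ xg_i\in E(O_i)\text{ for all }i\Bigr\}
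$$
is open. It meets $C$, because $x\in E(O_i)\,G(K_i)^+$ for every $i$ by Lemmas~\ref{lem:local}
and~\ref{lem:BT}. Hence it contains an element $g$ of $G(A_f)$. The affine coordinates of $xg$ lie in
$A_f$ and in every $O_i$, so they lie in $A$. Thus $xg\in E(A)$.
\end{proof}

\section{The two classical lemmas}\label{sec:classical}

No novelty is claimed in this section. Lemma~\ref{lem:cartan} is the Cartan decomposition of a split
group, see~\cite{IM} and~\cite[\S 8]{St}. We prove it by Gaussian elimination with a largest pivot,
using Chevalley's equation for the complement of the big cell.

\begin{proof}[Proof of Lemma~\ref{lem:cartan}]
Let $T$ be a split maximal torus of $M$, and let $B^\pm=TU^\pm$ be opposite Borel subgroups. Since
$M/B^\pm$ is projective and $B^\pm$-torsors over $O$ are trivial, we have
\begin{equation}\label{eq:iwasawa}
M(K)=M(O)B^+(K)=B^-(K)M(O).
\end{equation}
Define a regular function $d$ on $M$ by letting $d(g)$ be the determinant of
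$$
\Lie(U^+)\xrightarrow{\ \Ad(g)\ }\Lie(M)\longrightarrow\Lie(M)/\Lie(B^-)=\Lie(U^+).
$$
Then $d=1$ on $U^\pm$, and $d(b^-gb^+)=d(b^-)d(g)d(b^+)$ for $b^\pm\in B^\pm$. A nontrivial element of
the Weyl group makes some positive root negative, so $d$ vanishes on its representatives. By the
Bruhat decomposition of the fibres of $M$, the locus where $d$ is invertible is therefore the big
cell $\Omega\cong U^-\times T\times U^+$.

Fix a double coset of $M(O)$ in $M(K)$. The absolute value $|d|$ is bounded on it, and is not
identically zero by~\eqref{eq:iwasawa}. Choose $g$ in the double coset with $|d(g)|$ maximal. Then
$g=vtu$ with $v\in U^-(K)$, $t\in T(K)$, $u\in U^+(K)$. Write $u=bh$ with $b\in B^-(K)$ and
$h\in M(O)$. We have $d(b)d(h)=1$, whence
$$
d(gh^{-1})=d(vtb)=d(g)/d(h).
$$
By maximality $d(h)$ is a unit, that is, $h\in\Omega(O)$. The $U^+$-component of $h=b^{-1}u$ is $u$,
so $u\in U^+(O)$. The symmetric argument, starting from $v\in M(O)B^+(K)$, gives $v\in U^-(O)$.

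So the double coset contains $t$, and hence contains $\nu(\pi)$ for some cocharacter $\nu$ of $T$. Its
elements are $h_1\nu(\pi)h_2=h_1h_2\cdot(h_2^{-1}\nu h_2)(\pi)$ with $h_1,h_2\in M(O)$, as required.
\end{proof}

Lemma~\ref{lem:BT} comes from~\cite[\S 6]{BT73}. For the relative root systems used in its proof
see~\cite[\S 5]{BT65} and~\cite[Exp. XXVI, \S 7]{SGA3}. We also use that
\begin{equation}\label{eq:gauss}
H(K)=U_{R^+}(K)\,U_{R^-}(K)\,U_{R^+}(K)\,(R^+\cap R^-)(K)
\end{equation}
for opposite parabolic subgroups $R^\pm$ of a reductive group $H$ over a field
$K$~\cite[Exp. XXVI, Cor. 5.2]{SGA3}.

\begin{proof}[Proof of Lemma~\ref{lem:BT}]
The group $(P^+\cap P^-)(K)$ normalizes $G(K)^+$, so $G(K)^+$ is normal in $G(K)$
by~\eqref{eq:gauss}. Write $P^\pm=P(\pm\mu)$, where $\mu$ is a cocharacter of a maximal split torus
$S$. Let $\Phi$ be the relative root system, with root subgroups $U_a$ and Weyl group $W$. Every
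parabolic subgroup has the form $P(\lambda)$, and every cocharacter is $G(K)$-conjugate to one of $S$.
So it suffices to show that $G(K)^+$ contains all $U_a(K)$, and $\lambda(K^\times)$ for all
$\lambda\in X_*(S)$.

{\it Root subgroups.} The irreducible components of $\Phi$ are the root systems of the almost
$K$-simple factors of $G$. As $P^+$ is strictly proper, $\mu$ vanishes identically on none of them.
For $a\in\Phi$ the orbit $Wa$ has the same span as the component of $a$, so
$\langle wa,\mu\rangle\ne0$ for some $w\in W$. Then $U_{wa}$ lies in $U_{P^+}$ or in $U_{P^-}$. Since
$w$ has a representative in $G(K)$, normality gives $U_a(K)\subseteq G(K)^+$.

{\it Coroots.} Let $a\in\Phi$ with $2a\notin\Phi$, and let $N\subseteq G(K)^+$ be generated by
$U_{\pm a}(K)$. Let $H$ be the identity component of the centralizer of the group scheme
$\ker a\subseteq S$. It is reductive, since $\ker a$ is of multiplicative
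type~\cite[Proposition A.8.12]{CGP}, and its roots with respect to $S$ are $\pm a$.
Applying~\eqref{eq:gauss} to $H$ and $R^\pm=\Cent_G(S)U_{\pm a}$, we see that the reflection $s_a$ has
a representative $n\in N$. Given $c\in K^\times$, choose $t\in S(\overline K)$ with $a(t)=c$. The torus
$S$ acts on $H$ through $a\colon S\to\Gm$, so conjugation by $t$ is defined over $K$ on $H$ and
preserves $N$. Hence
$$
a^\vee(c)=t\,s_a(t)^{-1}=(tnt^{-1})\,n^{-1}\in N\subseteq G(K)^+.
$$

{\it Cocharacters.} It remains to check that these coroots $a^\vee$ generate $X_*(S)$. Let
$0\ne\lambda\in X_*(S)$, and choose a maximal torus of $G_{\overline K}$ containing
$S_{\overline K}$. Since $G$ is simply connected, $\lambda$ is a sum
$\alpha_1^\vee+\dots+\alpha_l^\vee$ of absolute coroots; take $l$ minimal. Then
$\langle\alpha_1,\alpha_j^\vee\rangle\ge0$ for all $j$, for otherwise $\alpha_1^\vee+\alpha_j^\vee$
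would be a coroot or zero. So $\langle\alpha_1,\lambda\rangle\ge2$. Consequently a root $a\in\Phi$
that maximizes $\langle a,\lambda\rangle$ satisfies $\langle a,\lambda\rangle\ge2$ and $2a\notin\Phi$.
For a $W$-invariant Euclidean norm we get
$$
\|\lambda-a^\vee\|^2=\|\lambda\|^2-\bigl(\langle a,\lambda\rangle-1\bigr)\|a^\vee\|^2<\|\lambda\|^2,
$$
and induction on the norm finishes the proof.
\end{proof}

\end{document}
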